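# Sharp relations between decoherence and complementary information

Claude

*Autonomous unpublished manuscript*

**Abstract.** Decoherence in a basis $Z$ can be judged by what the environment learns about $Z$, or by what is lost about the bases complementary to $Z$. Coles showed that the two agree exactly for a quadratic entropy, and asked whether they can be connected by operational measures. We answer this question for a $d$-level system with an arbitrary finite-dimensional quantum memory. Up to optimal universal constants, the mean von Neumann complementary information $c$ is $d+1$ times the missing $Z$ information of a depolarized state. For the original state, at most $2\ln(1+\sqrt{(d+1)c/\kappa})+3c$ nats of $Z$ information are missing from the environment, where $\kappa=2\ln2-1$. This reverse uncertainty relation is attained up to a vanishing additive error when $1/d\ll c\ll1$. We also show that Coles's equality has no exact operational analog. The results give an asymptotically tight bound on discord in terms of classical correlation. They also prove that entanglement assistance multiplies the classical capacity of a channel by at most $O(d)$, which settles a question of Wolff *et al.*

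## I. Introduction

A quantum system stops showing interference when its surroundings record which alternative it took. Coles [1] compared four ways of saying that a basis $Z$ has decohered:

(D1) The density matrix has become diagonal in $Z$.

(D2) The environment holds a record of $Z$.

(D3) Measurements complementary to $Z$ have become unpredictable.

(D4) Measuring $Z$ no longer entangles the system with the apparatus.

He tied (D1), (D2) and (D4) together by equalities between operational quantities. These were later extended to Rényi entropies and became part of the resource theory of coherence [2–4]. For (D3) he found an equality only for a quadratic entropy, and he left the operational case as an open question.

One direction is supplied by the uncertainty relation with quantum memory [5, 6]: a good record of $Z$ destroys the complementary information. The difficulty is the converse, for which there are several partial results. The closest is the equality of Berta, Coles and Wehner [7] (see also [8]). It concerns the collision entropy, which is again quadratic once the memory's state is fixed, and it uses a complete set of unbiased bases, $Z$ included. Exact dualities hold for special states, for instance when the memory has a copy of $Z$ [9], or for a qubit without memory [10]. Upper bounds on the average Shannon entropy of a measurement are known when there is no memory [11, 12]. Finally, one can pass to the trace norm by Pinsker's inequality. Undoing the measurement then costs a data-hiding factor of order $d$ [13, 14], so this route says nothing unless the complementary information is $O(d^{-2})$.

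An example shows what a converse must accommodate. Let the path of a particle in a $d$-path interferometer be in the maximally mixed antisymmetric state with a $d$-level memory. A full bit of which-path information is missing from the environment. Yet every interference measurement, even with the help of the memory, falls short of complete randomness by only about $1/d$.

Here we determine how large this discrepancy can be. We give two von Neumann relations between (D3) and the other views. One has optimal constants, and the other is asymptotically exact. We then show that inequalities are the most one can ask for.

The main application is to channels. Wolff *et al.* [15] bounded the ratio of entanglement-assisted to unassisted classical capacity by $O(d^2/\ln d)$, with $d$ the input dimension. They asked whether $O(d)$ holds, which would be optimal. We prove that it does.

Section II fixes notation and Sec. III states the results. Section IV applies them to states and channels, Sec. V to information-processing tasks, and Sec. VI to discord. The longer proofs are in the appendices.

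## II. Notation

### A. Complementary bases

All systems are finite dimensional and all logarithms are natural. The state $\rho_{ABC}$ is pure, $d=\dim\mathcal H_A\ge2$, and $Z=\{|j\rangle\}_{j=0}^{d-1}$ is an orthonormal basis of $\mathcal H_A$. We regard $B$ as the memory and $C$ as the environment. Write

$$\rho=\rho_{AB}=\sum_{j,k}|j\rangle\langle k|\otimes\rho_{jk},\qquad \tilde\rho=\sum_j|j\rangle\langle j|\otimes\rho_{jj},\qquad \sigma=I_A\otimes\rho_B .$$

A basis $W$ is *mutually unbiased* (MU) to $Z$ if all overlaps have modulus $d^{-1/2}$. As in [1], an *equivalence class* $\mathcal B_Z$ is the orbit of one such basis under the unitaries diagonal in $Z$. The *Fourier class* consists of the bases

$$|W_k\rangle=d^{-1/2}\sum_j u_j\,\omega^{jk}|j\rangle,\qquad \omega=e^{2\pi i/d},\quad |u_j|=1 .$$

We write $\mathbb E$ for the average over independent uniform phases $u_j$, and put

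$$X_u=\sum_{j,k}\bar u_ju_k\,\rho_{jk}. \tag{1}$$

### B. Quantitative measures

For positive operators, normalized or not, let $D(\alpha\|\beta)=\mathrm{Tr}[\alpha\ln\alpha-\alpha\ln\beta-\alpha+\beta]$. Let $H(Z|C)$ be the conditional von Neumann entropy of the outcome of $Z$ given $C$. Theorems 1 and 2 of [1] give

$$H(Z|C)=D(\rho\|\tilde\rho)=H(\tilde\rho)-H(\rho)=E_D^{M_Z|AB}, \tag{2}$$

where the last quantity is the distillable entanglement created by measuring $Z$. So $H(Z|C)$ stands for (D1), (D2) and (D4) at once.

For (D3) we use the certainty $\mathcal C(W|B)=\ln d-H(W|B)=D(\rho_{WB}\|I/d\otimes\rho_B)$. Each vector of a random basis in $\mathcal B_Z$ has independent uniform phases. Hence the mean certainty is the same for every class:

$$\bar{\mathcal C}_Z:=\langle\mathcal C(W|B)\rangle_{\mathcal B_Z}=\mathbb E\,D(X_u\|\rho_B). \tag{3}$$

The quadratic counterparts are $H_Q(Z|C)=\mathrm{Tr}\rho_C^2-\mathrm{Tr}\rho_{ZC}^2$ and $\mathcal C_Q(W|B)=d\,\mathrm{Tr}\rho_{WB}^2-\mathrm{Tr}\rho_B^2$. Theorems 1 and 3 of [1] state that

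$$H_Q(Z|C)=\mathrm{Tr}(\rho-\tilde\rho)^2=\langle\mathcal C_Q(W|B)\rangle_{\mathcal B_Z}, \tag{4}$$

while the uncertainty relation [5, 6] gives

$$\bar{\mathcal C}_Z\le H(Z|C). \tag{5}$$

We also need the state $\hat\rho=(\sigma+\rho)/(d+1)$, obtained by depolarizing $A$. If $\hat C$ purifies it, set

$$\hat H_Z:=(d+1)\,H(Z|\hat C)_{\hat\rho}=D(\sigma+\rho\,\|\,\sigma+\tilde\rho). \tag{6}$$

Throughout, $\kappa=2\ln2-1\approx0.386$.

## III. Main results

Depolarizing $A$ only rescales $H_Q$, so (4) may equally be read as a statement about $\hat\rho$. In that form it carries over to the von Neumann entropy, with constants independent of every dimension. The proof is in Appendix B.

**Theorem 1.** For every state $\rho_{AB}$ and every basis $Z$,

$$2\kappa\,\hat H_Z\;\le\;\bar{\mathcal C}_Z\;\le\;\frac{\hat H_Z}{1-\ln2}. \tag{7}$$

Neither constant can be replaced by a better one valid for all $d$.

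The constants are about $0.77$ and $3.26$.

Our second theorem removes the depolarization and reverses (5). Let $\Phi_d(c)$ be the supremum of $H(Z|C)$ over all states, with memories of any size, for which $\bar{\mathcal C}_Z\le c$. The upper bound is proved in Appendix C and the lower bounds in Appendix D.

**Theorem 2.** For all $d\ge2$ and $c>0$,

$$\Phi_d(c)\;\le\;\phi_d(c):=2\ln\!\left(1+\sqrt{\frac{(d+1)c}{\kappa}}\right)+3c. \tag{8}$$

Conversely,

$$\Phi_d(c)\ge\ln\frac{dc}{\kappa}-12c,\qquad\text{and}\qquad \Phi_d(c)\ge(\ln2)\sqrt{(d-1)c}\quad\text{if } c\le\frac1{d-1}. \tag{9}$$

Thus $\Phi_d(c)$ is of order $\sqrt{dc}$ for $c\le1/d$. For $1/d\le c\le1$,

$$\Phi_d(c)=\ln\frac{dc}{2\ln2-1}+O\!\left(c+\frac1{\sqrt{dc}}\right). \tag{10}$$

When $1/d\ll c\ll1$, even the additive constant is exact. The states behind (9) have the same certainty in every MU basis, so these conclusions persist if the average over $W$ is replaced by a maximum.

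One may still hope that some other operational entropy satisfies an exact version of (4). The next theorem, proved in Appendix E, excludes this. By a *measure* we mean any function of classical-quantum states that is invariant under isometries on the quantum part. No continuity is assumed.

**Theorem 3.** Fix $d\ge2$, and let $f$ and $g$ be measures. Suppose that, for all pure $\rho_{ABC}$, the value $g(Z|C)$ is determined by the function $W\mapsto f(W|B)$ on the Fourier class (for example by its average or its maximum). Then:

(i) On the states for which $Z$ takes only the values $0$ and $1$, $g(Z|C)$ is a function of $H_Q(Z|C)$.

(ii) If $g$ is also unchanged when $C$ receives an uncorrelated system, then $g$ is constant on all of those states that have $\rho\ne\tilde\rho$.

For a qubit, (i) covers all states and characterizes the quadratic entropy. The hypothesis of (ii) holds for every measure obeying data processing on $C$, including the von Neumann, min- and max-entropies. Such a measure could satisfy an equality like (4) only by giving $(|0\rangle+|1\rangle)/\sqrt2$ the same value as states with arbitrarily little coherence.

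Corollary 4 of [1] says that the four conditions for *complete* decoherence coincide. We can now say how accurately (D3) must hold to enforce the others.

**Corollary 4.** Consider a sequence of states, possibly of growing dimensions. If $d\,\bar{\mathcal C}_Z\to0$, then all the quantities in (2) tend to zero. For no constant $a>0$ does $d\,\bar{\mathcal C}_Z\le a$ suffice.

*Proof.* The first claim follows from (8), and the second from the second bound in (9). ∎

## IV. Decoherence paradigms

### A. System and environment at one time

Let $B$ be trivial, so that $\sigma=I$ and $C$ is the whole environment. Then

$$\tfrac{\kappa}{2}\,H_Q(Z|C)\le\bar{\mathcal C}_Z\le H_Q(Z|C).$$

The lower bound follows from Theorem 1 and (A1) below, because both arguments in (6) are at most $2I$. The upper bound follows from $x\ln x-x+1\le(x-1)^2$. Without a memory, the quadratic entropy is therefore the Shannon information in the interference pattern, up to a constant.

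*Example:* A uniform superposition of $d$ paths has $H(Z|C)=\ln d$, whereas $\bar{\mathcal C}_Z<1$. Its depolarized version has $\hat H_Z\to\kappa$ as $d\to\infty$. This shows why Theorem 1 involves $\hat\rho$.

### B. System and environment at two times

Let the evolution be a channel $\mathcal N$ with input dimension $d$ and Holevo capacity $\chi$. Its classical capacity is at least $\chi$. Its entanglement-assisted capacity $C_E$ is the largest $I(A{:}B)$ obtained by sending half of a pure state through $\mathcal N$, with a $d$-level reference $A$ [16].

If $Z$ is an eigenbasis of $\rho_A$, then every MU basis has uniform outcomes. Together with (2), this gives

$$I(A{:}B)=I(Z{:}B)+H(Z|C),\qquad \bar{\mathcal C}_Z=\langle I(W{:}B)\rangle_{\mathcal B_Z}. \tag{11}$$

Measuring $A$ prepares an ensemble of inputs, so $I(Z{:}B)\le\chi$ and $\bar{\mathcal C}_Z\le\chi$. Theorem 2 now yields part (i) of the following corollary. Part (ii) is proved in Appendix F.

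**Corollary 5.** Every channel with input dimension $d$ satisfies

(i) $C_E\le\chi+\phi_d(\chi)$,

(ii) $C_E\le43\,d\,\chi$. As $d\to\infty$, the number $43$ may be replaced by $4/\kappa+o(1)$.

The order in (ii) is optimal, since the ratio approaches $d+1$ for very noisy depolarizing channels [17]. The bound of [15] grows as $8d^2/\ln d$, although it is numerically smaller for small $d$.

*Example:* Let $\rho^{(N)}$ be maximally mixed on the symmetric subspace of $N+1$ qudits, one held by $A$ and the rest by $B$. This separable state is the Choi state of a channel that measures its input and prepares $N$ copies of the outcome. Such a channel has classical capacity $\chi$ [18]. For $1\ll N\ll d$, Appendix D gives $\chi\sim\kappa N/d$ and $C_E\ge\ln N-o(1)$, so (i) is attained up to $o(1)$. Among all channels with this input dimension and this classical capacity, it asymptotically gains the most from entanglement.

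## V. Information-processing tasks

Alice can convey her $W$ outcomes to the holder of $B$ at the optimal rate $H(W|B)$ [19]. So $\bar{\mathcal C}_Z$ is her mean saving $R_{\rm save}$ relative to sending them uncompressed. If she measures $Z$ instead, she can extract randomness secure from $C$ at the optimal rate $R_{\rm secure}=H(Z|C)$ [20]. Equations (5) and (8) read

$$R_{\rm save}\le R_{\rm secure}\le\phi_d(R_{\rm save}).$$

Secrecy in $Z$ therefore forces compressibility in the complementary bases. Since $H_{\min}\le H$, the bound $H(Z|C)\le\phi_d(\bar{\mathcal C}_Z)$ also holds with min-entropies on both sides.

We can also average over $Z$. Let $c$ be the Haar average of $\mathcal C(W|B)$ over all bases. Since $H(Z|C)=H(Z|B)-H(A|B)$ and $\phi_d$ is concave,

$$\ln d-H(A|B)\le c+\phi_d(c).$$

This is a von Neumann counterpart of the certainty relations of [7]. The states $\rho^{(N)}$ again attain it up to $o(1)$ for $1\ll N\ll d$.

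## VI. Discord

Reference [1] introduced the (D3)-based discord $\mathbb D^\to=\min_Z\bar{\mathcal C}_Z$. It showed that $\mathbb D^\to$ is at most the one-way deficit $\Delta^\to=\min_ZH(Z|C)$, and left its usefulness undecided. Because $\hat\rho$ does not depend on $Z$, Theorem 1 identifies it up to constants:

$$2\kappa(d+1)\,\Delta^\to(\hat\rho)\le\mathbb D^\to(\rho)\le\frac{d+1}{1-\ln2}\,\Delta^\to(\hat\rho).$$

Now let $J^\to=\max_WI(W{:}B)$, maximized over all bases, be the classical correlation. The original discord [21] is $\delta^\to=I(A{:}B)-J^\to$. Apply Theorem 2 first to the basis that attains $\mathbb D^\to$, and then to an eigenbasis of $\rho_A$ using (11). This gives

$$\Delta^\to\le\phi_d(\mathbb D^\to),\qquad \delta^\to\le\phi_d(J^\to). \tag{12}$$

For $\rho^{(N)}$ all bases are equivalent, so both bounds are attained up to $o(1)$ when $1\ll N\ll d$. In that regime, the least classical correlation compatible with discord $\delta^\to$ is asymptotically $\kappa e^{\delta^\to}/d$.

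## VII. Conclusion

The loss of complementary information is quantitatively linked to the other views of decoherence by the von Neumann entropy. The link cannot be an equality of the kind found in [1]. Theorems 1 and 2 give it as inequalities that are sharp in the senses stated.

Some finer questions remain. We know $\Phi_d(c)$ only up to a constant factor when $dc$ stays bounded. The best asymptotic coefficient in Corollary 5(ii) lies between $2$ (see [15]) and $4/\kappa\approx10.4$. For $d\ge4$, Theorem 3 does not address formulas that rely on MU bases outside the Fourier class.

## Appendix A: Properties of the Kubo–Mori norm

The inequalities to be proved are between continuous functions of the state, so in Appendices B and C we assume $\rho>0$.

For $\tau>0$ with eigenvalues $\tau_a$, and Hermitian $x$ written in the eigenbasis of $\tau$, define

$$\|x\|_\tau^2=\frac{d}{dt}\mathrm{Tr}[x\ln(\tau+tx)]\Big|_{t=0}=\sum_{a,b}|x_{ab}|^2\,\frac{\ln\tau_a-\ln\tau_b}{\tau_a-\tau_b}.$$

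The quotient is $1/\tau_a$ when $\tau_a=\tau_b$. The associated inner product satisfies $\langle\tau,x\rangle_\tau=\mathrm{Tr}\,x$. A norm without a subscript is the Hilbert–Schmidt norm.

The facts in this appendix are standard [22, 23]. The strategy of comparing relative entropies through this norm is taken from Gao and Rouzé [23], and was applied to capacities in [15].

Taylor's formula gives

$$D(\alpha\|\beta)=\int_0^1(1-t)\,\|\alpha-\beta\|^2_{(1-t)\beta+t\alpha}\,dt. \tag{A1}$$

The quotient above equals $\int_0^1d\lambda/[\lambda\tau_a+(1-\lambda)\tau_b]$. Completing the square in each matrix entry therefore gives

$$\|x\|_\tau^2=\int_0^1\!d\lambda\,\max_K\big[2\,\mathrm{Re}\,\mathrm{Tr}K^\dagger x-\lambda\,\mathrm{Tr}K^\dagger\tau K-(1-\lambda)\,\mathrm{Tr}K\tau K^\dagger\big]. \tag{A2}$$

It follows that $\|x\|_\tau$ decreases as $\tau$ increases, that $\|x\|^2_{c\tau}=\|x\|_\tau^2/c$, and that

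$$\|x+y\|^2_{\tau+\tau'}\le\|x\|_\tau^2+\|y\|^2_{\tau'},\qquad \|FxF\|_{F\tau F}\le\|x\|_\tau\quad(0<F\le I). \tag{A3}$$

For the last inequality, use $FKF$ as a trial operator for the right side.

Finally, let $\rho$ be a state. Equation (A1) and $(1-t)\tau+t\rho\ge(1-t)\tau$ give $D(\rho\|\tau)\le\|\rho-\tau\|_\tau^2$. Expanded, this says $\mathrm{Tr}\rho(\ln\rho-\ln\tau)\le\|\rho\|_\tau^2-1$. Rescaling $\tau$ so that the right side vanishes yields

$$\mathrm{Tr}\rho(\ln\rho-\ln\tau)\le\ln\|\rho\|_\tau^2. \tag{A4}$$

## Appendix B: Proof of Theorem 1

Put $\eta=\rho-\tilde\rho$ and $\eta_u=X_u-\rho_B=\sum_{j\ne k}\bar u_ju_k\rho_{jk}$. For $s,t\in[0,1]$, define

$$\tau_s=\sigma+\tilde\rho+s\eta,\qquad m(s)=\|\eta\|^2_{\tau_s},$$

$$X_{u,t}=\rho_B+t\eta_u,\qquad n(t)=\mathbb E\|\eta_u\|^2_{X_{u,t}}.$$

By (A1),

$$\hat H_Z=\int_0^1(1-s)\,m(s)\,ds,\qquad \bar{\mathcal C}_Z=\int_0^1(1-t)\,n(t)\,dt. \tag{B1}$$

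The following lemma is the main step. Like the trace-norm estimates of [12], it uses only low moments of the random measurement vector.

**Lemma 6.**

(i) If $(1-s)^2\le\frac{1-t}{1+t}$, then $(1+t)\,n(t)\ge m(s)$.

(ii) If $t=\frac{s}{2-s}$, then $(1-t)\,n(t)\le(2-s)\,m(s)$.

*Proof.* Let $M_j=(\langle j|\otimes I)\sqrt\rho$ and $G_u=\sum_j\bar u_jM_j$. Then $\rho_{jk}=M_jM_k^\dagger$ and $X_u=G_uG_u^\dagger$. For an operator $K=\sum_{j,k}|j\rangle\langle k|\otimes K_{jk}$, define

$$S=\sum_{j\ne k}\mathrm{Tr}K_{jk}^\dagger\rho_BK_{jk}=\sum_{j\ne k}\sum_l\|M_l^\dagger K_{jk}\|^2,$$

$$b_k=\sum_{j:\,j\ne k}M_j^\dagger K_{jk},\qquad V=\sum_k\|b_k\|^2.$$

We use twice that, for $p,q\ge0$ with $p+q>0$,

$$p\|a\|^2+q\|a+b\|^2\ge\frac{pq}{p+q}\|b\|^2. \tag{B2}$$

(i) Given $K$, set $L_u=\sum_{j\ne k}\bar u_ju_kK_{jk}$. Orthogonality of the phase monomials gives $\mathbb E\,\mathrm{Tr}L_u^\dagger\eta_u=\mathrm{Tr}K^\dagger\eta$ and $\mathbb E\,\mathrm{Tr}L_u^\dagger\rho_BL_u=S$. Moreover,

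$$G_u^\dagger L_u=\sum_ku_kb_k+\sum_{j,k,l:\ j\notin\{k,l\}}u_lu_k\bar u_j\,M_l^\dagger K_{jk}.$$

Each monomial in the second sum is orthogonal to all the $u_k$. It occurs at most twice, through the exchange of $k$ and $l$. Hence $\mathbb E\|G_u^\dagger L_u\|^2\le V+2S$, and

$$\mathbb E\,\mathrm{Tr}L_u^\dagger X_{u,t}L_u\le(1+t)S+tV. \tag{B3}$$

Next put $a_k=M_k^\dagger K_{kk}$. Then

$$\mathrm{Tr}K^\dagger\sigma K\ge S+\sum_k\|a_k\|^2,\qquad \mathrm{Tr}K^\dagger\tilde\rho K\ge\sum_k\|a_k\|^2,\qquad \mathrm{Tr}K^\dagger\rho K=\sum_k\|a_k+b_k\|^2.$$

Since $\tau_s=\sigma+(1-s)\tilde\rho+s\rho$, inequality (B2) with $p=2-s$ and $q=s$ gives

$$\mathrm{Tr}K^\dagger\tau_sK\ge S+\tfrac12s(2-s)V.$$

The hypothesis says that $\frac12s(2-s)\ge t/(1+t)$. Comparing with (B3),

$$\mathbb E\,\mathrm{Tr}L_u^\dagger X_{u,t}L_u\le(1+t)\,\mathrm{Tr}K^\dagger\tau_sK.$$

The map $K\mapsto L_u$ commutes with taking adjoints, so the same bound holds for the other quadratic term in (A2). Using $L_u$ as a trial operator there gives $n(t)\ge\|\eta\|^2_{(1+t)\tau_s}$, which is (i).

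(ii) We may assume $t<1$. Given a continuous family $L_u$ of operators on $B$, set $K_{jk}=\mathbb E[u_j\bar u_kL_u]$ for $j\ne k$, and $K_{kk}=0$. Again $\mathbb E\,\mathrm{Tr}L_u^\dagger\eta_u=\mathrm{Tr}K^\dagger\eta$, and the map commutes with adjoints.

Put $a_k=M_k^\dagger\,\mathbb EL_u$. Apply Bessel's inequality to $\sqrt{\rho_B}\,L_u$ with the monomials $1$ and $\bar u_ju_k$ ($j\neq k$), and to $G_u^\dagger L_u$ with the monomials $u_k$. This gives

$$\mathbb E\,\mathrm{Tr}L_u^\dagger\rho_BL_u\ge S+\sum_k\|a_k\|^2,\qquad \mathbb E\,\mathrm{Tr}L_u^\dagger X_uL_u\ge\sum_k\|a_k+b_k\|^2.$$

By (B2), $\mathbb E\,\mathrm{Tr}L_u^\dagger X_{u,t}L_u\ge(1-t)(S+tV)$. On the other side, $\tilde\rho\le\sigma$ implies

$$\mathrm{Tr}K^\dagger\tau_sK\le(2-s)S+sV=(2-s)(S+tV).$$

For each $\lambda$, take $L_u$ to be the maximizer in (A2) for $\|\eta_u\|^2_{X_{u,t}}$, and use $K$ as a trial operator on $AB$. We obtain $n(t)\le\|\eta\|^2_{\frac{1-t}{2-s}\tau_s}$, which is (ii). ∎

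### 1. The lower bound

Let $\mu(r)=\max\{m(s):1-r\le s\le1\}$, which is nondecreasing in $r$. Insert Lemma 6(i) into (B1) and substitute $r^2=(1-t)/(1+t)$:

$$\bar{\mathcal C}_Z\ge\int_0^1\frac{1-t}{1+t}\,\mu(r)\,dt=\int_0^1\frac{2r^2}{(1+r^2)^2}\,\mu(r)\,2r\,dr.$$

The first factor in the last integral increases on $[0,1]$. Its mean under the probability measure $2r\,dr$ is $\int_0^1\frac{1-t}{1+t}dt=\kappa$. Chebyshev's integral inequality for two nondecreasing functions gives

$$\bar{\mathcal C}_Z\ge\kappa\int_0^1\mu(r)\,2r\,dr.$$

Using first $\mu(r)\ge m(1-r)$ and then $\mu(r)\ge m(1)$, we find

$$\bar{\mathcal C}_Z\ge2\kappa\hat H_Z,\qquad \bar{\mathcal C}_Z\ge\kappa\,m(1)=\kappa\|\eta\|^2_{\sigma+\rho}. \tag{B4}$$

### 2. The upper bound

Lemma 6(ii), with $dt=2\,ds/(2-s)^2$, gives $\bar{\mathcal C}_Z\le\int_0^1\frac{2}{2-s}\,m(s)\,ds$. The function $(2-s)m(s)=\|\eta\|^2_{\tau_s/(2-s)}$ is nonincreasing, because

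$$\frac{d}{ds}\frac{\tau_s}{2-s}=\frac{\sigma-\tilde\rho+2\rho}{(2-s)^2}\ge0.$$

Let $w\ge0$ be a bounded weight with $w(s)/(1-s)$ nondecreasing. Apply Chebyshev's inequality to these two oppositely monotone functions, under the measure $\frac{1-s}{2-s}ds$ of total mass $1-\ln2$:

$$\int_0^1w(s)\,m(s)\,ds\le\frac{\hat H_Z}{1-\ln2}\int_0^1\frac{w(s)}{2-s}\,ds.$$

For $w=2/(2-s)$ the last integral equals $1$, which proves the upper bound in (7). The choice $w=1$, together with (B4), gives a bound needed below:

$$\int_0^1m(s)\,ds\le\frac{\ln2}{2\kappa(1-\ln2)}\,\bar{\mathcal C}_Z\le3\,\bar{\mathcal C}_Z. \tag{B5}$$

Optimality of the constants is shown in Appendix D.

## Appendix C: Proof of Eq. (8)

Assume $\eta\ne0$, since otherwise $H(Z|C)=0$. For $b>0$, let $\tau=\tilde\rho+b\tau_1$. Its dephased version is $\tilde\tau=\tilde\rho+b\tau_0=\tau-b\eta$. By (2),

$$H(Z|C)=\mathrm{Tr}\rho(\ln\rho-\ln\tau)+\mathrm{Tr}\rho(\ln\tau-\ln\tilde\tau)+\mathrm{Tr}\tilde\rho(\ln\tilde\tau-\ln\tilde\rho).$$

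For the first term, (A3) gives $\|\rho\|_\tau^2\le\|\tilde\rho\|^2_{\tilde\rho}+\|\eta\|^2_{b\tau_1}=1+m(1)/b$. By (A4), this term is at most $\ln(1+m(1)/b)$.

For the second term, dephasing is an average of unitary conjugations and the logarithm is operator concave. Hence $\mathrm{Tr}\tilde\rho\ln\tau\le\mathrm{Tr}\tilde\rho\ln\tilde\tau$, and the term is at most

$$\mathrm{Tr}\,\eta(\ln\tau-\ln\tilde\tau)=\int_0^1b\,\|\eta\|^2_{\tilde\rho+b\tau_s}\,ds\le\int_0^1m(s)\,ds.$$

The third term is at most $\ln\mathrm{Tr}\tilde\tau=\ln(1+b(d+1))$, because the relative entropy of two states is nonnegative.

Choosing $b=\sqrt{m(1)/(d+1)}$ gives

$$H(Z|C)\le2\ln\!\big(1+\sqrt{(d+1)\,m(1)}\big)+\int_0^1m(s)\,ds.$$

Now (B4) and (B5) give $H(Z|C)\le\phi_d(\bar{\mathcal C}_Z)$. Since $\phi_d$ is increasing, (8) follows. ∎

## Appendix D: States that attain the bounds

Let $\mathbb F$ be the swap, $P=\sum_j|jj\rangle\langle jj|$, and $\varphi(y)=y\ln y-y+1$.

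### 1. Symmetric states

Let $\Pi_N$ project onto the symmetric subspace of $N$ qudits, of dimension $\binom{N+d-1}{N}$, and put $x=N/d$. The state $\rho^{(N)}$ is proportional to $\Pi_{N+1}$. Its marginals are $\rho_A=I/d$ and $\rho_B\propto\Pi_N$.

We have $\Pi_{N+1}=\frac1{N+1}(I+\sum_i\mathbb F_{Ai})(I\otimes\Pi_N)$. So for every unit vector $\psi$,

$$d\,\langle\psi|\rho^{(N)}|\psi\rangle=\frac{1+n}{1+x}\,\rho_B,$$

where $n$ counts the qudits of $B$ in the state $\psi$. Every basis therefore has the same certainty,

$$\mathcal C=\frac{\langle(1+n)\ln(1+n)\rangle}{1+x}-\ln(1+x),$$

with the mean taken in $\rho_B$. For the associated channel, $\mathcal C$ is the relative entropy from the output of any pure input to the average output, so $\chi=\mathcal C$.

The one- and two-qudit marginals of $\rho_B$ give $\langle n\rangle=x$ and $\langle n(n-1)\rangle=\frac{2N(N-1)}{d(d+1)}\le2x^2$. The second differences of $(1+n)\ln(1+n)$ lie in $[0,1]$. For integers $n\ge0$, this implies

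$$0\le(1+n)\ln(1+n)-2n\ln2\le\tfrac12n(n-1).$$

Using also $x/(1+x)\le\ln(1+x)\le x$, we obtain

$$\mathcal C\le\frac{\kappa x+x^2}{1+x}\le x,\qquad \mathcal C=\kappa x+O(x^2). \tag{D.1}$$

Counting dimensions gives $H(A|B)=\ln\frac{N+d}{N+1}$. Hence

$$I(A{:}B)=\ln\frac{N+1}{1+x},\qquad H(Z|C)=I(A{:}B)-\mathcal C\ge\ln(N+1)-2x. \tag{D.2}$$

Given $c$, let $x_0>0$ solve $\kappa x_0+x_0^2=c$, and take $N=\lfloor dx_0\rfloor$. Then $\mathcal C\le c$ and $x_0\le c/\kappa$, so

$$H(Z|C)\ge\ln(dx_0)-2x_0=\ln\frac{dc}\kappa-\ln\Big(1+\frac{x_0}\kappa\Big)-2x_0\ge\ln\frac{dc}\kappa-\Big(\frac1{\kappa^2}+\frac2\kappa\Big)c.$$

The last coefficient is less than $12$. This proves the first bound in (9).

Now take $N=1$, so that $\rho=(I+\mathbb F)/[d(d+1)]$. The operator $\eta$ is supported on $I-P$, where its eigenvalues are $\pm1/[d(d+1)]$ in equal numbers. On that subspace $\sigma+\tilde\rho$ is the scalar $(d+2)/[d(d+1)]$. Therefore

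$$\hat H_Z=\frac{(d-1)(d+2)}{2(d+1)}\Big[\varphi\big(1+\tfrac1{d+2}\big)+\varphi\big(1-\tfrac1{d+2}\big)\Big]\sim\frac1{2d}.$$

By (D.1), $\bar{\mathcal C}_Z/\hat H_Z\to2\kappa$. The lower constant in Theorem 1 is optimal.

### 2. A maximally correlated state

Let $\rho=(P-|\Omega\rangle\langle\Omega|)/(d-1)$, with $|\Omega\rangle=d^{-1/2}\sum_j|jj\rangle$. Then $\rho_B=I/d$, and each $X_u$ is maximally mixed on $d-1$ dimensions. So $\bar{\mathcal C}_Z=\ln\frac d{d-1}\sim1/d$.

The operator $\eta$ is supported on $P$. There $\sigma+\tilde\rho=2/d$, while $\sigma+\rho$ has one eigenvalue $1/d$ and $d-1$ eigenvalues $1/d+1/(d-1)$. Thus

$$\hat H_Z=\frac2d\Big[\varphi(\tfrac12)+(d-1)\,\varphi\big(1+\tfrac1{2(d-1)}\big)\Big]\sim\frac{1-\ln2}{d}.$$

The upper constant in Theorem 1 is optimal.

### 3. Diluted antisymmetric states

For $0\le\epsilon\le1$, let

$$\rho=\epsilon\,\frac{I-\mathbb F}{d(d-1)}+(1-\epsilon)\frac Pd.$$

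The two terms have orthogonal supports, also after dephasing. Dephasing doubles the rank of the first, keeping its spectrum flat, and fixes the second. So $H(Z|C)=\epsilon\ln2$.

Here $\rho_B=I/d$ and $\eta_u=\epsilon\big[\frac{I-\psi_u}{d-1}-\frac Id\big]$, with $\psi_u$ a rank-one projector. Since $\varphi(y)\le(y-1)^2$,

$$\bar{\mathcal C}_Z\le d\,\mathrm{Tr}\,\eta_u^2=\frac{\epsilon^2}{d-1}.$$

Taking $\epsilon^2=(d-1)c$ proves the second bound in (9). ∎

## Appendix E: Proof of Theorem 3

Write $[v]=|v\rangle\langle v|$, and read the levels of $A$ modulo $d$. We may enlarge $B$ at will. Each of the following changes of $\rho$ preserves $g(Z|C)$.

**(a)** Apply a $Z$-controlled unitary to $B$. This leaves $\rho_{ZC}$ unchanged.

**(b)** Alter the blocks $\rho_{jj}$, keeping their sum fixed and $\rho$ positive. By (1), this leaves every $\rho_{WB}$ unchanged.

**(c)** Replace $\rho'+t\,[\,|0,a\rangle+|1,b\rangle\,]$ by $\rho'+t\,[\,|1,a\rangle+|2,b\rangle\,]$, or the reverse. Here $\rho'\ge0$, the vectors $a,b$ are orthonormal, and $a$ is orthogonal to the support of $\rho'_B$.

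To justify (c), measure a basis of the Fourier class. For outcome $k$, the two terms contribute

$$\tfrac td\,[\,\bar u_0u_1|a\rangle+\omega^{-k}|b\rangle\,]\qquad\text{and}\qquad\tfrac td\,[\,\bar u_1u_2|a\rangle+\omega^{-k}|b\rangle\,].$$

A phase on $|a\rangle$, independent of $k$, maps one to the other and leaves the contribution of $\rho'$ alone. So $f(W|B)$ is unchanged for each $W$.

*Step 1: $g$ depends only on the nonzero singular values $t_i$ of $T=\rho_{01}$.* By (a), we can assume $T=\sum_it_i[a_i]\ge0$ with the $a_i$ orthonormal. Exchanging levels $0$ and $1$ then only exchanges the diagonal blocks. So (b) allows us to replace both blocks by their mean $R$, and positivity gives $R\ge T$. Another use of (b) produces

$$\sum_it_i\,[\,|0,a_i\rangle+|1,a_i\rangle\,]+|0\rangle\langle0|\otimes Y,\qquad Y=2(R-T)\ge0.$$

Use (a) on level $1$ to send the $a_i$ to new orthonormal vectors $b_i$. Move $Y$ to level $1$ by (b). Its support is orthogonal to the $b_i$, so (a) can carry it to a new subspace while fixing them.

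Two eigencomponents of $Y$ can now be merged: move one to level $0$, rotate it onto the other, and move it back. Repeating this gives

$$\sum_it_i\,[\,|0,a_i\rangle+|1,b_i\rangle\,]+\Big(1-2\sum_it_i\Big)[\,|1,e\rangle\,], \tag{E1}$$

with all of $a_i,b_i,e$ orthonormal. Up to a unitary on $B$, this state depends only on the $t_i$.

*Step 2: singular values can be merged.* Transform the $i=2$ term of (E1) by (c), (a) and (c) in turn:

$$|0,a_2\rangle+|1,b_2\rangle\;\to\;|1,a_2\rangle+|2,b_2\rangle\;\to\;|1,a_2\rangle+|2,b_1\rangle\;\to\;|0,a_2\rangle+|1,b_1\rangle.$$

The middle step exchanges $b_1$ and $b_2$ on level $2$, and affects no other term. Indeed, for $d\ge3$ that level is otherwise empty, and for $d=2$ it otherwise carries only vectors $a_i$.

The new off-diagonal block is $(t_1|a_1\rangle+t_2|a_2\rangle)\langle b_1|+\sum_{i>2}t_i|a_i\rangle\langle b_i|$. Its singular values are $\sqrt{t_1^2+t_2^2},\,t_3,\dots$. Iterating, $g$ depends only on $2\sum_it_i^2=H_Q(Z|C)$. This proves (i).

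For (ii), give $C$ an uncorrelated system and put its purification in $B$. This multiplies $H_Q$ by the purity of that system, which can be any number in $(0,1]$. So the function found in (i) is constant for $H_Q>0$. ∎

## Appendix F: Proof of Corollary 5(ii)

Fix the Schmidt bases of an input state. For a probability vector $p$, let

$$\rho^p=\sum_{j,k}\sqrt{p_jp_k}\,|j\rangle\langle k|\otimes\mathcal N(|j\rangle\langle k|).$$

We must bound $I(A{:}B)$ for $\rho=\rho^p$. By continuity in $p$ and $\mathcal N$, we may assume $\rho>0$. Define

$$q_j=\tfrac12\big(p_j+\tfrac1d\big),\qquad \beta_j=\mathcal N(|j\rangle\langle j|),\qquad \beta=\sum_jq_j\beta_j,$$

$$\theta=\rho_A\otimes\beta,\qquad \nu=2d\,\theta+\rho.$$

Then $I(A{:}B)\le D(\rho\|\theta)$. From $\beta_j\le2d\beta$ we get $\tilde\rho\le2d\,\theta$. The pinching inequality $\rho\le d\tilde\rho$ then gives $\rho\le2d^2\theta$.

We will use the increasing function

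$$\ell(k)=\int_0^1\frac{k(1-t)}{1-t+kt}\,dt=\frac{k(k\ln k-k+1)}{(k-1)^2}.$$

It satisfies $\ell(4)>1$ and $\ell(k)\sim\ln k$. Applying the arithmetic–geometric mean inequality to the denominator of the integrand gives $\ell(k)\le\frac\pi4\sqrt k$.

*Off-diagonal part.* The state $\rho^q$ has $\bar{\mathcal C}_Z\le\chi$ by (11). So (B4) gives

$$\|\rho^q-\tilde\rho^q\|^2_{I\otimes\beta+\rho^q}\le\chi/\kappa.$$

The operator $F=\sum_j\sqrt{p_j/(2q_j)}\,|j\rangle\langle j|\otimes I$ satisfies $0<F\le I$, $F\rho^qF=\rho/2$ and $F(I\otimes\beta)F\le d\,\theta$. By (A3),

$$\|\rho-\tilde\rho\|_\nu^2\le2\chi/\kappa. \tag{F1}$$

*Diagonal part.* Since $p_j\le2q_j$, we have $D(\tilde\rho\|\theta)=\sum_jp_jD(\beta_j\|\beta)\le2\chi$. Also $(1-t)\theta+t\tilde\rho\le\frac{1-t+2dt}{2d}\,\nu$. Equation (A1) therefore gives

$$\|\tilde\rho-\theta\|_\nu^2\le2\chi/\ell(2d). \tag{F2}$$

*Combining the parts.* The operator $\theta_t=(1-t)\theta+t\rho$ dominates both $(1-t)\theta$ and $\big(\frac{1-t}{2d^2}+t\big)\rho$. Hence

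$$\nu\le\Big[\frac{2d}{1-t}+\frac{2d^2}{1-t+2d^2t}\Big]\theta_t.$$

By (A1), $D(\rho\|\theta)\le[2d+\ell(2d^2)]\,\|\rho-\theta\|_\nu^2$. The triangle inequality with (F1) and (F2) now yields

$$C_E\le\big[2d+\ell(2d^2)\big]\left(\sqrt{\frac2\kappa}+\sqrt{\frac2{\ell(2d)}}\right)^{2}\chi.$$

For $d\ge2$, the first factor is at most $3.12\,d$ and the second at most $13.7$, so their product is below $43\,d$. As $d\to\infty$, the product is $(4/\kappa+o(1))\,d$. ∎
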